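\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A dichotomy for moduli spaces of hyperholomorphic bundles}
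\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a component of the moduli space of stable projectively hyperholomorphic bundles on a compact hyperk\"ahler manifold of arbitrary dimension, and suppose that $M$ is an irreducible holomorphic symplectic manifold of dimension $2m\ge4$. We prove that the moduli space at $E^{\oplus n}$, $E\in M$, has either the singularity of a symmetric power or the quiver singularity found on K3 surfaces. In the second case $M$ has the complex cohomology ring, Chern numbers and Fujiki constant of the Hilbert scheme of $m$ points on a K3 surface. We also obtain quiver models at general polystable sums of non-rigid unobstructed bundles. The proofs combine formality with a Hodge index theorem on $\Ext^2$.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem describes what becomes of O'Grady's singular moduli spaces when the K3 surface is replaced by a hyperk\"ahler manifold of any dimension.

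\begin{theorem}[=Theorem~\ref{thm.main}]\label{thm.intro}
Let $X$ be a compact hyperk\"ahler manifold and let $M$ be a connected component of the moduli space of stable projectively hyperholomorphic bundles on $X$. Suppose that $M$ is an irreducible holomorphic symplectic manifold of dimension $2m\ge4$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] For every $E\in M$ the Yoneda product $\bigwedge^2\Ext^1(E,E)\to\Ext^2(E,E)$ is injective, and the Kuranishi space of $E^{\oplus n}$ is the scheme of $2m$ commuting $n\times n$ matrices.
\item[(b)] For every $E\in M$ this product has rank one, and the Kuranishi space of $E^{\oplus n}$ is given by the matrix equation $\sum_{i=1}^m[P_i,Q_i]=0$.
\end{enumerate}
In case \textup{(b)}, $M$ has the complex cohomology ring, Hodge numbers, Chern numbers and Fujiki constant of a manifold of $K3^{[m]}$-type. In particular $b_2(M)=23$. If moreover $m=2$, then $M$ is of $K3^{[2]}$-type.
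\end{theorem}

O'Grady's two sporadic hyperk\"ahler manifolds \cite{OG99,OG03} were obtained by doubling a Mukai vector on a symplectic surface and resolving the singularities. Kaledin, Lehn and Sorger \cite{KLS} proved that other multiples give nothing new. The wish to understand these singularities led to the formality conjecture of Kaledin and Lehn \cite{KL}. It was proved for K3 surfaces by Budur and Zhang \cite{BZ}, and in DG-Lie form for all minimal projective surfaces of Kodaira dimension $0$ by Bandiera, Manetti and Meazzini \cite{BMM}; see \cite{CPZ,Dav} for categorical versions. On a symplectic surface, formality and Serre duality identify the singularities with Nakajima quiver varieties \cite{AS}.

The search for new examples has since moved to bundles on higher-dimensional hyperk\"ahler manifolds; see the survey \cite{OGs}. Moduli spaces of type OG10 \cite{Bot1} and $K3^{[a^2+1]}$ \cite{OG26} have been found there. For projectively hyperholomorphic bundles, quadraticity is due to Verbitsky \cite{Ver}, and formality to Beckmann \cite{Bec} and Meazzini--Onorati \cite{MO}. But $\Ext^2$ is no longer dual to $\Ext^0$, so formality does not say which quadrics occur.

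The closest earlier work is by Bottini and Carini \cite{BC}. Assuming formality and unobstructedness, they show that $E^{\oplus2}$ has stable deformations exactly when the Yoneda product kills a nonzero decomposable tensor; otherwise they call $E$ \emph{semi-rigid}. They identify the local model when the product is injective, and they verify injectivity for a family of Lagrangian sheaves of type OG10, where O'Grady's construction therefore yields only symmetric powers. By Theorem~\ref{thm.intro}, for bundles this outcome is forced whenever the cohomology of $M$ differs from that of $K3^{[m]}$. This covers the Kummer, OG6 and OG10 types, and any unknown type with new Betti numbers. It also follows that the cone describing the moduli space at $E^{\oplus n}$, $n\geq2$, has a projective symplectic resolution only if it is O'Grady's ten-dimensional cone and $M$ is of $K3^{[2]}$-type (Corollary~\ref{cor.resolution}).

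For $m\ge3$ we do not prove that $M$ is of $K3^{[m]}$-type in case (b). Recent preprints deduce the deformation type from $b_2=23$ in dimension four \cite{FWZ} and in high dimension \cite{HD}; we do not use them.

Section~\ref{sec.review} recalls the Hodge theory of hyperholomorphic bundles. In Section~\ref{sec.yoneda} we establish the alternative for the Yoneda product. There we also prove the following extension of the quiver description to all dimensions, which needs no global hypothesis on the moduli space.

\begin{theorem}[=Theorem~\ref{thm.quiver}]
Let $E=\bigoplus_{i=1}^sE_i^{\oplus n_i}$, $s\ge2$, be projectively hyperholomorphic, with the $E_i$ stable, pairwise non-isomorphic, unobstructed and non-rigid. Assume that for $i\ne k$ the dimension of $\Ext^1(E_i,E_k)$ is constant under small deformations of $E_i$ and $E_k$, and that the Ext-quiver is connected. Then the Kuranishi space of $E$ is the zero fibre of the moment map of the Ext-quiver.
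\end{theorem}

The constancy assumption holds after a general small deformation of the $E_i$. Unobstructedness is not automatic \cite{Bot2}. The theorem is an analogue of that of Castelnuovo--de Franchis: a single extension that persists under deformation forces all products of degree one classes to behave as on a K3 surface.

In Section~\ref{sec.frobenius} we show that in case (b) the derived endomorphisms of the universal bundle contain a Frobenius algebra of degree $2$, to which Markman's formula for the diagonal \cite{Mar} applies. Section~\ref{sec.proof} computes $H^*(M)$ from this algebra, using the calculus of Atiyah classes from Rozansky--Witten theory \cite{Kap,RW}. Section~\ref{sec.applications} treats the integral lattice and completes the proof of Theorem~\ref{thm.intro}.

\section{Review of hyperholomorphic bundles}\label{sec.review}

Let $X$ be a compact connected hyperk\"ahler manifold of complex dimension $2d$, with holomorphic symplectic form $\varpi=\omega_J+i\omega_K$. Stability means slope stability for its K\"ahler class. Bundles may be twisted by a fixed Brauer class on $X$, since only their $\mathcal Hom$ bundles matter.

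We call $E$ \emph{projectively hyperholomorphic} if it is polystable and $c_2(\mathcal End\,E)$ is $SU(2)$-invariant. The Hermite--Einstein connection on $\mathcal End\,E$ then has $SU(2)$-invariant curvature \cite{Ver}. The property passes to direct summands and is preserved by small deformations of the stable summands.

Put $A=\Ext^*(E,E)$, with product given by composition. The Dolbeault algebra of $\mathcal End\,E$ carries a second differential $\debar_J$. By \cite{Ver}, the two differentials have the same Laplacian and satisfy the $\debar\debar_J$-lemma, and the Laplacian commutes with multiplication by $\overline\varpi$ and with its adjoint. The subalgebra $\ker\debar_J$ maps quasi-isomorphically both to the Dolbeault algebra and to $A$ \cite{MO}. These are maps of DG-algebras containing $A^0=\End(E)$. We use two standard consequences.

First, the Kuranishi space of $E$, as a formal germ with $\Aut(E)$-action, is the germ at $0$ of the cone
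\begin{equation}\label{eq.cone}
\{x\in A^1\mid x^2=0\}.
\end{equation}
Its quotient by $\Aut(E)$ is the local model of the moduli space. In particular, a stable $E$ is unobstructed if and only if the elements of $T=\Ext^1(E,E)$ anticommute.

Second, let $E,E'$ be unobstructed stable summands of a projectively hyperholomorphic bundle, with tangent spaces $T,T'$. Let $\widehat\Oh$ be the ring of formal functions of $(x,x')\in T\oplus T'$. The derived homomorphisms between the two versal families are computed, compatibly with composition, by
\begin{equation}\label{eq.linear}
\Ext^*(E,E')\otimes\widehat\Oh,\qquad u\mapsto x'u-(-1)^{|u|}ux.
\end{equation}
When $E=E'$ we use the same coordinates on both factors.

Define functionals on $A^2$ and, if $d\ge2$, on $A^4$ by
\[
\tr(u)=\int_X\Tr(u)\,\overline\varpi^{\,d-1}\varpi^d,\qquad
\Theta(u)=\int_X\Tr(u)\,\overline\varpi^{\,d-2}\varpi^d.
\]
Both vanish on graded commutators. We need the Hodge--Riemann relations in the following form.

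\begin{lemma}\label{lem.HR}
Let $E_i$ be the distinct stable summands of $E$. There is an antilinear bijection $j$ of $A$, exchanging $\Ext^l(E_i,E_k)$ and $\Ext^l(E_k,E_i)$, such that:
\begin{enumerate}
\item $j(ab)=(-1)^{|a||b|}j(b)j(a)$ and $j^2a=(-1)^{|a|}a$;
\item $\tr(a\cdot jb)$ is a positive definite Hermitian form on $A^1$;
\item if $d\ge2$, then $h(u,u')=\Theta(u\cdot ju')$ is a non-degenerate Hermitian form on $A^2$. It has exactly one positive direction on $\Ext^2(E_i,E_i)$, and is negative definite on $\Ext^2(E_i,E_k)$ for $i\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On forms put $j(\alpha\otimes f)=J\overline\alpha\otimes f^*$. This satisfies (1) and exchanges $\debar$ and $\debar_J$ up to sign. Hence it preserves harmonic forms and acts on the algebra $A=(\ker\debar\cap\ker\debar_J)/\operatorname{Im}\debar\debar_J$.

After replacing $J$ by $-J$ if necessary, at each point $\overline\varpi$ is a positive multiple of $\sum e_i\wedge je_i$, for a unitary basis $e_1,je_1,\dots,e_d,je_d$ of the $(0,1)$-forms. This gives (2).

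A harmonic $(0,2)$-form is a sum $u=f\overline\varpi+u_0$, with $f\in A^0$ and $u_0$ pointwise primitive for $\overline\varpi$. The primitive forms are irreducible under $Sp(d)$, and $(e_1\wedge e_2)\wedge j(e_1\wedge e_2)=-e_1\wedge je_1\wedge e_2\wedge je_2$. Thus $h(u,u)=c\|f\|^2-c'\|u_0\|^2$ with $c,c'>0$, and (3) follows from Schur's lemma.
\end{proof}

\section{Yoneda products and the Hodge index theorem}\label{sec.yoneda}

For non-isomorphic $E,E'$ as in \eqref{eq.linear}, set
\[
F(E,E')=\{a\in\Ext^1(E,E')\mid T'a=0=aT\}.
\]
Note that $jF(E,E')=F(E',E)$. The next lemma is in the spirit of the linearity theorems of Green and Lazarsfeld \cite{GL}.

\begin{lemma}\label{lem.kernel}
For general $z=(x,x')\in T\oplus T'$, the kernel of $a\mapsto x'a+ax$ on $\Ext^1(E,E')$ is $F(E,E')$. Hence the first cohomology of \eqref{eq.linear} is $F(E,E')\otimes\widehat\Oh$, and it is a direct summand of that complex.
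\end{lemma}

\begin{proof}
If $d=1$ then $\Ext^2(E,E')=0$, so let $d\ge2$. Write $d_z=[z,-]$ in the Yoneda algebra of $E\oplus E'$. These derivations anticommute, because $E$ and $E'$ are unobstructed. For $a\in\Ext^1(E,E')$ we have
\[
h(d_za,d_za)=-\Theta(d_za\cdot d_{jz}ja)=-\Theta(a\cdot d_zd_{jz}ja).
\]
Since $j^2z=-z$, the last expression is unchanged when $z$ is replaced by $jz$. As $h$ is definite on $\Ext^2(E,E')$, the maps $d_z$ and $d_{jz}$ have the same kernel on $\Ext^1(E,E')$.

On the Zariski open set where this kernel has minimal dimension, it defines a map to a Grassmannian which is both holomorphic and antiholomorphic. So the kernel is constant there, and by linearity it is killed by every $d_z$. The last assertion follows because $\Ext^0(E,E')=0$.
\end{proof}

\begin{theorem}\label{thm.quiver}
Let $E=\bigoplus_{i=1}^sE_i^{\oplus n_i}$, $s\ge2$, be projectively hyperholomorphic, with the $E_i$ stable, pairwise non-isomorphic, unobstructed and non-rigid. Assume that for $i\ne k$ the dimension of $\Ext^1(E_i,E_k)$ is constant under small deformations, and that the Ext-quiver is connected. Then the Kuranishi space of $E$ is equivariantly isomorphic to the germ at $0$ of the zero fibre of the moment map of the symplectic $\Aut(E)$-module $\Ext^1(E,E)$.
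\end{theorem}

\begin{proof}
For $d=1$ this follows from \eqref{eq.cone} and Serre duality, so let $d\ge2$. Put $T_i=\Ext^1(E_i,E_i)\ne0$. By Lemma~\ref{lem.kernel}, $\Ext^1(E_i,E_k)=F(E_i,E_k)$ for $i\ne k$.

For $a\in A^1$ put $\nu(a)=a\cdot ja$. This class is fixed by $j$, and it has positive trace if $a\ne0$. Cyclicity of $\Theta$ gives
\begin{equation}\label{eq.norm}
h(ab,ab)=-\Theta(a\,b\,jb\,ja)=\Theta(ja\,a\,b\,jb)=-h(\nu(ja),\nu(b)).
\end{equation}
Taking $b=ja$, we get
\begin{equation}\label{eq.opposite}
h(\nu(a),\nu(a))+h(\nu(ja),\nu(ja))=0.
\end{equation}
If $0\ne b\in T_i$, then $\nu(jb)=\nu(b)$, so $\nu(b)$ is a nonzero isotropic vector.

Let $0\ne a\in\Ext^1(E_i,E_k)$ with $i\ne k$, and take nonzero $b\in T_i$, $b'\in T_k$. Since $ab=0=b'a$, equation \eqref{eq.norm} gives $\nu(ja)\perp\nu(b)$ and $\nu(a)\perp\nu(b')$. In a non-degenerate Hermitian space with one positive direction, a vector orthogonal to a nonzero isotropic vector has non-positive square, and the square vanishes only if the two are proportional. By \eqref{eq.opposite} both squares vanish. Thus $\nu(ja)\in\C\nu(b)$ and $\nu(a)\in\C\nu(b')$.

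Every vertex has a neighbour. It follows that there are $\eta_i\in\Ext^2(E_i,E_i)$, isotropic and of trace $1$, such that $\nu(a)\in\C\eta_i$ for all $a\in\Ext^1(E_k,E_i)$ and all $k$, including $k=i$. By polarization,
\[
\Ext^1(E_k,E_i)\cdot\Ext^1(E_i,E_k)\subset\C\eta_i.
\]
Now let $a\in\Ext^1(E_k,E_l)$ and $b\in\Ext^1(E_i,E_k)$ with $i\ne l$. By \eqref{eq.norm}, $h(ab,ab)$ is a multiple of $h(\eta_k,\eta_k)=0$, so $ab=0$.

Hence for $x\in A^1$ we have $x^2=\sum_i\mu_i(x)\otimes\eta_i$ with $\mu_i(x)\in\mathfrak{gl}_{n_i}$. The form $\tr(xy)$ is symplectic by Lemma~\ref{lem.HR}(2), and $\tr(fx^2)=\frac12\tr([f,x]x)$ for $f\in A^0$. So $(\mu_i)$ is the moment map, and \eqref{eq.cone} concludes the proof.
\end{proof}

From now on $M$ is as in Theorem~\ref{thm.intro}. Its smoothness means that its points are unobstructed. We glue local universal families by isomorphisms having determinant $1$ over a fixed point of $X$. This gives a universal bundle $\sE$ on $X\times M$, twisted by a cocycle on $M$ with values in the roots of unity. Let $\sB$ be the derived direct image of $\mathcal End\,\sE$ on $M$. It is an algebra in the derived category $D(M)$, with $\sH^0(\sB)=\Oh_M$, $\sH^1(\sB)=T_M$ and a trace $\tr\colon\sB\to\Oh_M[-2]$.

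\begin{proposition}\label{prop.dichotomy}
The product $\bigwedge^2\Ext^1(E,E)\to\Ext^2(E,E)$ is either injective for all $E\in M$, or of rank one for all $E\in M$.
\end{proposition}

\begin{proof}
Over the completed local ring at $E$, the algebra $\sB$ is \eqref{eq.linear} with $x=x'$. Its differential vanishes in degrees $0$ and $1$, so its second cohomology is contained in $A^2\otimes\widehat\Oh$. Hence the kernel $N$ of $\bigwedge^2T_M\to\sH^2(\sB)$ is a holomorphic subbundle, and its fibres are the kernels of the Yoneda products.

These fibres are stable under $\bigwedge^2j$, since $j(ab)=ja\cdot jb$ on $T$. The holomorphic form $\tr(ab)$ induces a symmetric form on $\bigwedge^2T_M$, which is therefore non-degenerate on $N$ by Lemma~\ref{lem.HR}(2). Thus $N$ is a holomorphic direct summand.

By the Bochner principle, the projector onto $N$ is parallel for a Ricci-flat metric on $M$, whose holonomy is $Sp(m)$ \cite{Bea}. Moreover $N$ lies in the kernel of the symplectic form, which is an irreducible representation of $Sp(m)$. So $N$ is zero or equal to that kernel.
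\end{proof}

\section{A Frobenius algebra of degree two}\label{sec.frobenius}

In this section and the next we assume that \emph{the Yoneda product has rank one}, and we put $r=2-2m$. Let $\sW$ be the derived direct image on $M\times M$ of $\mathcal Hom(\sE_1,\sE_2)$, where $\sE_1,\sE_2$ are the two pullbacks of $\sE$. It is a twisted perfect complex. The twist is trivial near the diagonal $\Delta$, and the derived restriction of $\sW$ to $\Delta$ is $\sB$.

\begin{lemma}\label{lem.W}
The complex $\sW$ has a direct summand $W$ of rank $r$ with the following properties. Off $\Delta$ it is a twisted vector bundle placed in degree $1$. Formally at a point of $\Delta$ it is
\begin{equation}\label{eq.monad}
\widehat\Oh\xrightarrow{\ x'-x\ }T\otimes\widehat\Oh\xrightarrow{\ \tr((x'-x)\,\cdot\,)\ }\widehat\Oh
\end{equation}
in degrees $0,1,2$. If $\iota$ exchanges the factors, the projector $\Pi$ onto $W$ is self-adjoint for the pairing $\iota^*\sW\otimes\sW\to\Oh[-2]$ given by $\tr(fg)$.
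\end{lemma}

\begin{proof}
At a point of $\Delta$ write $T\cdot T=\C\eta_0$ with $\tr\eta_0=1$. For $0\ne b\in T$ choose $a\in T$ with $ab=\eta_0$. Then $\eta_0b=ab^2=0$ and $b\eta_0=-b^2a=0$. So \eqref{eq.linear} is the direct sum of the complex \eqref{eq.monad}, spanned by $A^0,A^1,\eta_0$, and of a free complex in degrees $\ge2$. The second cohomology of the latter is torsion free. Therefore the sections of $\sH^2(\sW)$ supported on $\Delta$ form a subsheaf $\Oh_\Delta$.

Let $W$ be the fibre of $\tau_{\le2}\sW\to(\sH^2(\sW)/\Oh_\Delta)[-2]$. A morphism from $D^{\le2}$ to $D^{\ge2}$ is determined by its effect on $\sH^2$. Hence, over completed local rings, $W\to\sW$ is the inclusion of \eqref{eq.monad} at points of $\Delta$, and of the summand of Lemma~\ref{lem.kernel} elsewhere. By Lemma~\ref{lem.HR}(2) the pairing between $\iota^*W$ and $W$ is perfect on every fibre. So the composition $W\to\sW\to(\iota^*W)^\vee[-2]$ is an isomorphism, and this defines $\Pi$.
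\end{proof}

The twisting cocycles are locally constant, so Atiyah classes and Chern characters are defined as usual. Put $\ft=T_M[-1]$. The Atiyah class of $\sE$ in the direction of $M$ is a morphism $Z\colon\ft\to\sB$, and it induces the Kodaira--Spencer isomorphism on $\sH^1$. By naturality, $Z$ commutes with $H^*(M,\sB)=\Ext^*(\sE,\sE)$.

We also regard $Z$ as a degree zero section of $\sB\otimes\Omega^1_M[1]$, and we identify the cohomology of $\bigoplus_i\Omega^i_M[i]$ with $H^*(M,\C)$. Atiyah classes are scaled so that the trace of the exponential is the usual Chern character. The Atiyah class of $\sW$ is $f\mapsto Z_2f-fZ_1$.

Since $b_1(M)=0$ and $c_1(W)|_\Delta=0$, we have $c_1(W)=r(\ell\otimes1-1\otimes\ell)$ for some $\ell\in H^{1,1}(M)$. We replace $Z$ by $Z+\ell\cdot1$. This preserves the commutation property and replaces $\ch(W)$ by
\[
\kappa=\ch(W)\exp(-c_1(W)/r)=r+\kappa_2+\kappa_3+\cdots .
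\]
The next lemma is Markman's formula \cite{Mar}. We include a proof which covers the twisted case.

\begin{lemma}\label{lem.diagonal}
The class $\kappa$ is rational, and $[\Delta]$ is the component in $H^{4m}(M\times M)$ of $\exp\big(\sum_{k\ge2}(-1)^k(k-1)!\,\kappa_k\big)$. In particular, the K\"unneth factors of the $\kappa_k$ generate the ring $H^*(M,\C)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the blow-up of $\Delta$, with exceptional divisor $Y$. By \eqref{eq.monad}, $\sH^2(\rho^*W)=\Oh_Y$, and $\sH^1(\rho^*W)$ is an extension of a twisted vector bundle of rank $2m-2$ by $\Oh_Y(Y)$. Thus $\ch(W)$ is rational, and
\[
-\rho^*\kappa=\ch(V)+e^Y+e^{-Y}-2,
\]
where $V$ is that bundle, formally twisted by a rational class.

The exponential in the statement is the total Chern class of $-\kappa$, so it pulls back to $c(V)(1-Y^2)$. In degree $4m$ this is $-Y^2c_{2m-2}(V)$. From $\kappa|_\Delta=2-\ch(T_M)$ we get $c(V)|_Y=c(T_M)/(1-Y^2)$. Since $(-Y)^{2m-1}$ has degree $1$ on the fibres of $Y\to\Delta$, the push-forward is $[\Delta]$.
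\end{proof}

Let $\sA$ be the derived restriction of $W$ to $\Delta$. Then $\sB=\sA\oplus\sQ$ with $\sQ\in D^{\ge2}$.

\medskip\noindent\textbf{Notation.} A formula in letters $x,y,\dots$ now stands for an identity of morphisms between tensor products in $D(M)$. Letters are permuted by the symmetry of $D(M)$, which supplies all Koszul signs, and even shifts are omitted. For instance $\tr(xy)=\tr(yx)$. \emph{Scalars} are elements of $H^*(M,\Oh_M)$. The form $\tr(xy)$ is non-degenerate on $\ft$, and we write $e_\mu\otimes e^\mu$ for its inverse. We put $w=e_\mu e^\mu$, so that $\tr w=-2m$ is the rank of $\ft$.

\begin{lemma}\label{lem.algebra}
The summand $\sA$ is a unital subalgebra of $\sB$, and $R=H^*(M,\sA)$ is central in it. There is $\eta\in R^2$ such that
\[
\sA=\Oh_M\oplus\ft\oplus\Oh_M\eta,\qquad\tr\eta=1,\qquad\tr(\eta^2)=0,\qquad\tr(\eta\,\ft)=0.
\]
\end{lemma}

\begin{proof}
The unit and $Z$ land in $\sA$ for degree reasons. So does the product $\ft\otimes\ft\to\sB$, because its projection to $\sQ$ vanishes on $\sH^2$. Looking at cohomology sheaves, we get $\sA=\Oh_M\oplus\ft\oplus\Oh_Mw$. The trace vanishes on the first two summands, again by degree.

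Write $\equiv$ for equality after projection to $\sQ$. For $x,y,z$ in $\ft$, associativity gives
\[
\tr(xy)\,wz\equiv-2m\,xyz\equiv\tr(yz)\,xw.
\]
Substituting $e_\mu\otimes e^\mu$ for $x\otimes y$, we obtain $-2m\,wz\equiv zw=wz$. So $wz\equiv0$, and then $w^2=(we_\mu)e^\mu\equiv0$.

Thus $\sA$ is a subalgebra. It is generated by $\ft$, so $R$ is central. To obtain $\eta$, subtract from $-w/2m$ its orthogonal projection to $\ft$, and then subtract from the result $\eta_1$ the scalar $\frac12\tr(\eta_1^2)$.
\end{proof}

In particular $\tr(xy)$ is non-degenerate on $\sA$, with inverse $e_\mu\otimes e^\mu+1\otimes\eta+\eta\otimes1$. Equivalently,
\begin{equation}\label{eq.join}
\tr(xe_\mu)\tr(e^\mu y)=\tr(xy)-\tr(x)\tr(\eta y)-\tr(\eta x)\tr(y).
\end{equation}
We have $R^0=\C$, $R^1=0$ and $R^2=\C\eta\oplus H^1(T_M)\oplus H^2(\Oh_M)$.

Consider the morphism $\sA\boxtimes\sA\to\Oh_{M\times M}$ which sends $x\otimes y$ to the supertrace of the operator $f\mapsto\Pi(yfx)$ on $\sW$. By self-duality of $\sA$ and the K\"unneth formula, it equals $\sum\tr(x\tau')\otimes\tr(y\tau'')$ for a tensor $\tau=\sum\tau'\otimes\tau''$ of degree $4$ in $R\otimes R$. This tensor is symmetric, because $\Pi$ is self-adjoint and the adjoint of $f\mapsto yfx$ is $g\mapsto xgy$. Hence
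\[
\tau=1\otimes p+p\otimes1+\tau_2,\qquad p\in R^4,\quad\tau_2\in\Sym^2R^2 .
\]
The formula for the Atiyah class of $\sW$ gives
\begin{equation}\label{eq.kappa}
\kappa=\sum\tr(\tau'e^{-Z})\otimes\tr(\tau''e^{Z}).
\end{equation}
On $\Delta$, the same morphism is the supertrace of $f\mapsto yfx$ on $\sA$, which is $\tr(y(e_\mu xe^\mu+2\eta x))$. We obtain a form of the Cardy condition:
\begin{equation}\label{eq.split}
e_\mu xe^\mu=\sum\tr(x\tau')\,\tau''-2\eta x.
\end{equation}

These identities suffice to determine the cohomology of $M$.

\begin{theorem}\label{thm.cohomology}
If the Yoneda product has rank one, then $b_2(M)=23$. If $m\ge3$, the algebra $H^*(M,\C)$, with its bigrading, Chern classes and integral, depends up to isomorphism only on $m$.
\end{theorem}

\section{Proof of Theorem~\ref{thm.cohomology}}\label{sec.proof}

For $x\in R^{2i}$ the class $\tr(xZ^k)$ has type $(k,k+2i-2)$. Name the first terms of two series as follows:
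\[
\tr(e^Z)=\sigma+y+u+\cdots,\qquad\tr(pe^Z)=t+y'+u'+\cdots.
\]
Thus $\sigma=\frac12\tr Z^2$, $y=\frac16\tr Z^3$, $u=\frac1{24}\tr Z^4$ have types $(2,0)$, $(3,1)$, $(4,2)$, and $t=\tr p$, $y'$, $u'$ have the conjugate types. The form $\sigma$ is symplectic. The map $a\mapsto\tr(aZ)$ identifies $H^i(T_M)$ with $H^{1,i}(M)$.

Let $\Lambda$ be contraction with $e_\mu\otimes e^\mu$. On a product of traces, it is the sum over unordered pairs of letters $Z$ of the result of replacing them by $e_\mu$ and $e^\mu$. On $\Omega^i_M$ we have $[\Lambda,\sigma]=i-m$. By the representation theory of $\mathfrak{sl}_2$, multiplication by $\sigma^{m-i}$ is injective on $H^{i,*}$ for $i\le m$, and $\sigma^{m-i+1}$ kills the kernel of $\Lambda$ on $H^{i,*}$ for $i\le m+1$.

For $f\in H^{2k,*}$ let $\av f=\Lambda^kf/k!$, the scalar obtained by summing over all complete pairings. Put $\av f=0$ in odd holomorphic degree. The Lefschetz decomposition gives, for $k\le m$,
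\begin{equation}\label{eq.wick}
\frac{\sigma^{m-k}f}{(m-k)!}=(-1)^k\av f\,\frac{\sigma^m}{m!}.
\end{equation}
Indeed, this holds for $f=\sigma^k$, and both sides vanish on the other Lefschetz components.

Since $\kappa_0=r$ and $\kappa_1=0$, the coefficient of $\eta\otimes\eta$ in $\tau_2$ is $r$, and $\tau_2$ has no component in $\eta\otimes H^1(T_M)$. Taking $x=1$ in \eqref{eq.split}, we see that $w$ is orthogonal to $\ft$. So $\Lambda y=\frac12\tr(wZ)=0$, and
\begin{equation}\label{eq.primitive}
\sigma^{m-2}y=0.
\end{equation}

\begin{lemma}\label{lem.first}
We have $\int_M\sigma^mt^m=m!$. The form $q$ on $H^1(T_M)$ defined by $\tr(aa')=q(a,a')t$ is non-degenerate, and its inverse is the component of $\tau_2$ in $\Sym^2H^1(T_M)$. Moreover $(t,y',u')=\lambda(\overline\sigma,\overline y,\overline u)$ for a real number $\lambda\ne0$.
\end{lemma}

\begin{proof}
Work modulo the ideal of $H^*(M\times M)$ spanned by tensors whose first factor lies in $H^{\ge2,*}$ or whose second factor lies in $H^{*,\ge2}$. By \eqref{eq.kappa},
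\[
\kappa\equiv r+\phi_0+(t-y')\otimes(\sigma+y),\qquad
\phi_0=-\sum\tr(\tau_2'Z)\otimes\tr(\tau_2''Z).
\]
In this quotient, a monomial of degree $4m$ in these terms which involves $y$ or $y'$ is a multiple of $t^{m-2}y'\otimes\sigma^{m-2}y=0$. Lemma~\ref{lem.diagonal} therefore gives
\[
[\Delta]\equiv\frac{(t\otimes\sigma)^m}{m!}+\frac{(t\otimes\sigma)^{m-1}\phi_0}{(m-1)!}.
\]
The diagonal acts as the identity. Applying it to $\sigma^m$ gives the first assertion, and in particular $t\neq0$. For $\alpha=\tr(aZ)$ and $\alpha'=\tr(a'Z)$, formula \eqref{eq.wick} now reads
\begin{equation}\label{eq.q}
\int_M(\sigma t)^{m-1}\alpha\alpha'=-(m-1)!\,q(a,a').
\end{equation}
Applying $[\Delta]$ to $\sigma^{m-1}\alpha$ then gives the second assertion.

Finally, $\kappa$ is real. Comparing Hodge types in \eqref{eq.kappa}, the nonzero tensors $\tr(pe^{-Z})\otimes\tr(e^Z)$ and $\tr(e^{-Z})\otimes\tr(pe^Z)$ are conjugate. So $\tr(pe^Z)=\lambda\,\overline{\tr(e^Z)}$ for some $\lambda\neq0$. The equality $\overline{t\otimes\sigma}=\sigma\otimes t$ shows that $\lambda$ is real.
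\end{proof}

The ring of scalars is thus $\C[t]/(t^{m+1})$. Put $b=b_2(M)$ and choose a $q$-orthonormal basis $a_1,\dots,a_{b-2}$ of $H^1(T_M)$. For some $\gamma,\delta\in\C$ and $\xi\in H^1(T_M)$ we have
\[
\tau_2=r\,\eta\otimes\eta+\gamma(\eta\otimes t+t\otimes\eta)+\delta\,t\otimes t+\xi\otimes t+t\otimes\xi+\sum a_i\otimes a_i .
\]
Set $v=r\eta+\gamma t$. Apply \eqref{eq.split} to $x=1$ and to $x=a\in H^1(T_M)$. Since $a$ is central, we obtain
\begin{equation}\label{eq.va}
w=v+t-2\eta,\qquad va=\tr(ap)+q(a,\xi)t^2 .
\end{equation}
In particular $va$ is a scalar.

Now fix $a$ with $q(a,a)=1$ such that $\alpha=\tr(aZ)$ is a complex multiple of a K\"ahler class. By \eqref{eq.q}, $\overline\alpha=\pm\alpha$. From $\tr(va^2)=0$ we get
\begin{equation}\label{eq.etaa}
\tr(\eta a^2)=-\frac\gamma r\,t^2,\qquad\tr(wa^2)=\Big(1+\frac{2\gamma}r\Big)t^2 .
\end{equation}

Let $D$ be contraction with $a$. It is the derivation of $H^*(M,\C)$ which replaces one letter $Z$ by $a$, so $D\sigma=\alpha$, $D\alpha=t$ and $Dt=0$. The definition of $\av{\ }$ gives
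\begin{equation}\label{eq.shift}
\av{\alpha f}=\av{Df},\qquad\text{and hence}\qquad\av{e^{s\alpha}f}=e^{s^2t/2}\av{e^{sD}f}.
\end{equation}
Write $y_i=D^iy$ and $u_i=D^iu$. Define $\beta$ by $u_4=\tr(a^4)=\beta t^3$, with $\beta=0$ if $m=2$, and put $B=(m-2)\beta$. When $m=2$, terms with a factor $m-2$ below are omitted.

Applying $e^{sD}$ to \eqref{eq.primitive} gives $(\sigma+s\alpha+\frac12s^2t)^{m-2}e^{sD}y=0$. The coefficient of $s^{2m-1}$ shows that the scalar $y_3$ vanishes. The coefficients of $s$ and $s^{2m-3}$ then give
\begin{align}
\sigma^{m-2}y_1+(m-2)\sigma^{m-3}\alpha y&=0,\label{eq.low}\\
t^{m-2}y_1+(m-2)t^{m-3}\alpha y_2&=0.\label{eq.high}
\end{align}

\begin{lemma}\label{lem.second}
We have $\gamma=\frac12+B$ and $b=23+(4m+18)B$.
\end{lemma}

\begin{proof}
We have $y_1=\frac12\tr(aZ^2)$, $y_2=\tr(a^2Z)$ and $u_2=\frac12\tr(a^2Z^2)$. Note that $\av{y_1}=\frac12\tr(aw)=0$. From \eqref{eq.join} and \eqref{eq.etaa},
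\begin{align*}
\av{y_1^2}&=\tfrac12\tr(ae_\mu e_\nu)\tr(e^\nu e^\mu a)
=\tfrac12\tr(wa^2)-\tr(\eta a^2)=\big(\tfrac12+\tfrac{2\gamma}r\big)t^2,\\
\av{y_2^2}&=\tr(a^4)-2t\tr(\eta a^2)=\big(\beta+\tfrac{2\gamma}r\big)t^3 .
\end{align*}
Multiply \eqref{eq.high} by $y_1$ and apply $\av{\ }$. Since $\av{\alpha y_1y_2}=\av{y_2^2}$, the result is $\frac12+2(m-1)\gamma/r+B=0$. This is the first formula.

Write $\av u=k_0t$ and $\av{u_2}=k_2t^2$. By \eqref{eq.etaa}, $k_2=\frac12+\gamma/r$. The three pairings of $\tr Z^4$ give $24\av u=2\tr(w^2)+\tr(e_\mu e_\nu e^\mu e^\nu)$. Here $w=(r-2)\eta+(1+\gamma)t$, and by \eqref{eq.split}
\[
\tr(e_\mu e_\nu e^\mu e^\nu)=\sum\tr(e^\mu\tau')\tr(e_\mu\tau'')-2\tr(\eta w)=(b-2)t-2(1+\gamma)t.
\]
Hence $24k_0=4(r-2)(1+\gamma)+b-4-2\gamma$.

The class $\alpha^{2m-2}u$ vanishes, because its holomorphic degree is $2m+2$. So the coefficient of $s^{2m-2}$ in \eqref{eq.shift}, for $f=u$, gives
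\begin{equation}\label{eq.vanish}
k_0+(m-1)k_2=-\tfrac16(m-1)B.
\end{equation}
Substituting $k_0$ and $k_2$, this becomes $b-2r-12+(4r-22)\gamma-2rB=0$. With $\gamma=\frac12+B$ it is the second formula.
\end{proof}

This proves the theorem for $m=2$. \emph{For the rest of the section let $m\ge3$.} By Lemma~\ref{lem.second}, the numbers $B,\gamma,k_0,k_2$ are rational. We determine $B$ by Hodge symmetry.

\begin{lemma}\label{lem.third}
We have $a^2=p$ and $B=0$.
\end{lemma}

\begin{proof}
We first show that $\overline{y_1}=\pm y_1$, with the same sign as for $\alpha$. The contribution of $\tau_2$ to \eqref{eq.kappa} is real. So the smallest subspace $U$ such that this contribution lies in $H^*(M,\C)\otimes U$ is stable under conjugation. It consists of classes $\tr(xe^Z)$ with $x\in R^2$. Pairing the first factor with $(\sigma t)^{m-1}\alpha$ shows that $U$ contains the class with $x=a+q(a,\xi)t$. Comparing degrees $0$ and $2$, its conjugate corresponds to some $x\in\pm a+\C t$. In degree $4$ we obtain $\overline{y_1}\mp y_1\in\C\sigma t$. The real class $(\sigma t)^{m-1}$ kills $y_1$ by \eqref{eq.wick}, hence also $\overline{y_1}$, but it does not kill $\sigma t$. This proves the claim.

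Conjugating \eqref{eq.low} and comparing with \eqref{eq.high}, we find $\alpha\,t^{m-3}(y_2-y')=0$. Multiplication by $\alpha$ is injective on $H^{2m-2}(M,\C)$ by hard Lefschetz, and multiplication by $t^{m-3}$ is injective on $H^{1,3}$. So $y_2=y'$. Thus $p-a^2$ is orthogonal to $\ft$. It also has trace zero, so it is a scalar $\epsilon t^2$, and
\[
u'=u_2+\epsilon t^2\sigma,\qquad\av{u'}=(k_2-m\epsilon)t^2,\qquad D^2u'=(\beta+\epsilon)t^3 .
\]

By \eqref{eq.wick} and \eqref{eq.shift},
\begin{align*}
\textstyle\int\sigma^{m-2}t^{m-1}u&=(m-2)!\,k_0,\\
\textstyle\int\sigma^{m-1}t^{m-2}u'&=-(m-1)!\,(k_2-m\epsilon),\\
\textstyle\int\alpha^2\sigma^{m-3}t^{m-2}u&=-(m-3)!\,(k_0+k_2),\\
\textstyle\int\alpha^2\sigma^{m-2}t^{m-3}u'&=(m-2)!\,(k_2-m\epsilon+\beta+\epsilon).
\end{align*}
By Lemma~\ref{lem.first}, the first two integrals are conjugate, and so are the last two. The first and third are real. Therefore
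\[
k_0+(m-1)k_2=m(m-1)\epsilon=(m-1)(m-2)\epsilon-B.
\]
This gives $B=-2(m-1)\epsilon$, whereas comparison with \eqref{eq.vanish} gives $B=-6m\epsilon$. Hence $\epsilon=B=0$.
\end{proof}

So $b=23$ and $\gamma=\frac12$. We can now find all remaining constants. K\"ahler classes are Zariski dense in $H^{1,1}$, so $aa'=q(a,a')p$ for all $a,a'\in H^1(T_M)$. Given any $a$, choose $a'\perp a$ with $q(a',a')=1$. Then $ap=(aa')a'=0$. Also $va\in\C t^2$ kills $a'$, while $t^2a'\ne0$ because $m\ge3$. Hence $va=0$, and \eqref{eq.va} gives $\xi=0$. It follows that $vp=p^2=0$.

For $x=\eta$, formula \eqref{eq.split} reads $(v+t)\eta=p+\tr(\eta p)+\frac12t\eta+\delta t^2$. Using $r\eta=v-\frac12t$ and \eqref{eq.etaa}, it becomes $v^2=rp+(r\delta-\frac14)t^2$. Multiplying by $a'$ shows that $r\delta=\frac14$. Altogether,
\begin{gather*}
a_ia_k=\delta_{ik}\,p,\qquad v^2=rp,\qquad va_i=pa_i=pv=p^2=0,\\
\tr1=\tr a_i=0,\qquad\tr v=r,\qquad\tr p=t,\qquad r\eta=v-\tfrac12t,\\
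\tau=1\otimes p+p\otimes1+\tfrac1r\,v\otimes v+\textstyle\sum_{i=1}^{21}a_i\otimes a_i .
\end{gather*}
These formulas depend only on $m$. The first line is the multiplication table of the cohomology of a K3 surface.

Let $P$ be the bigraded polynomial ring on symbols for the classes $\tr(xZ^k)$ of positive degree, where $x$ runs through $1,v,a_1,\dots,a_{21},p$. By Lemma~\ref{lem.diagonal} and \eqref{eq.kappa}, the map $P\to H^*(M,\C)$ is surjective.

The value of $\av{\ }$ on a monomial is computed one contraction at a time. We use \eqref{eq.join} if the two letters lie in different traces, and \eqref{eq.split} if they lie in the same trace. By the formulas above, the result is a polynomial in $t$ which depends only on $m$. By \eqref{eq.wick} and Lemma~\ref{lem.first}, the functional $\int_M$ on $P$ depends only on $m$. By Poincar\'e duality, $H^*(M,\C)$ is the quotient of $P$ by the radical of the pairing $\int_Mfg$. Finally, $\ch(T_M)=2-\kappa|_\Delta$ is given by a universal expression in these generators. This proves Theorem~\ref{thm.cohomology}.\qed

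\section{Moduli spaces and their singularities}\label{sec.applications}

Let $q_M$ be the primitive integral Beauville--Bogomolov form of $M$. We normalize the Fujiki constant $c_M>0$ by
\[
\int_Mx_1\cdots x_{2m}=c_M\sum\prod q_M(x_i,x_k),
\]
where the sum is over all pairings of the indices. For $K3^{[m]}$-type, $c_M=1$.

\begin{proposition}\label{prop.lattice}
If the Yoneda product has rank one, then $c_M=1$, and there are $l,l'\in H^2(M,\Z)$ with $\int_Ml^{2m}=0$ and $\int_Ml^ml'^m=m!$.
\end{proposition}

\begin{proof}
Put $\theta=1/q_M(\sigma,t)$. By Lemma~\ref{lem.first} and \eqref{eq.q}, $c_M=\theta^m$, and the component $\phi=t\otimes\sigma+\sigma\otimes t+\phi_0$ of $\kappa$ in $H^2\otimes H^2$ is the inverse of $\theta q_M$. So $\theta$ is rational.

We claim that $\theta\in\Z$. If a prime $\pi$ divides its denominator, then $\pi^m$ divides every sum over pairings of integral classes. For $x^{2m}$ this sum is $(2m-1)!!\,q_M(x)^m$. Since $\pi^m\nmid(2m-1)!!$, the prime $\pi$ divides every $q_M(x)$. As $q_M$ is primitive, $\pi=2$, the form is even, and there are $x,x'$ with $q_M(x,x')$ odd. For $x^mx'^m$ the sum is
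\[
m!\sum_k\binom m{2k}\binom{2k}k\Big(\frac{q_M(x)q_M(x')}4\Big)^kq_M(x,x')^{m-2k}.
\]
This is $m!$ times an odd number, and $2^m\nmid m!$. The claim follows.

Represent a basis of $H_2(M,\Z)$ modulo torsion by spheres $S_i$, and again by spheres $S_k'$ disjoint from all the $S_i$. The twist is topologically trivial on each sphere; choose trivializations. Then $W[1]$ restricts to a vector bundle of rank $2m-2$ on $S_i\times S_k'$. Its first Chern class has a bidegree $(d_i,d_k')$, with $d_i$ independent of $k$ and $d_k'$ independent of $i$. Its $\ch_2$ is integral, so
\[
\phi(S_i,S_k')\equiv\frac{d_id_k'}{2m-2}\pmod\Z .
\]
Thus the integral lattice $L=(H^2(M,\Z),\theta q_M)$ has cyclic discriminant group. It has rank $23$, so $\theta=\pm1$ and $c_M=1$.

The signature of $q_M$ is $(3,20)$, so by Meyer's theorem $L$ contains a primitive isotropic sublattice $N$ of rank $2$. The torsion of $L^\vee/N$ embeds in $L^\vee/L$ and is therefore cyclic. By the theory of elementary divisors, some $l\in N$ is primitive in $L^\vee$. Any $l'$ with $q_M(l,l')=1$ has the required property.
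\end{proof}

\begin{theorem}\label{thm.main}
Let $M$ be a connected component of the moduli space of stable projectively hyperholomorphic bundles on a compact hyperk\"ahler manifold. If $M$ is an irreducible holomorphic symplectic manifold of dimension $2m\ge4$, then exactly one of the alternatives \textup{(a)}, \textup{(b)} of Theorem~\ref{thm.intro} holds. In case \textup{(b)}, $c_M=1$, and there are a manifold $M_0$ of $K3^{[m]}$-type and an isomorphism of bigraded algebras $H^*(M,\C)\cong H^*(M_0,\C)$ preserving Chern classes and integrals. If moreover $m=2$, then $M$ is of $K3^{[2]}$-type.
\end{theorem}

\begin{proof}
The alternative for the Yoneda product is Proposition~\ref{prop.dichotomy}. If $f_i$ is a basis of $\Ext^1(E,E)$, the square of $\sum f_i\otimes P_i$ is $\sum_{i<k}f_if_k\otimes[P_i,P_k]$. So \eqref{eq.cone} gives the two Kuranishi spaces.

Assume (b). By \cite[Theorem 1.5]{DHMV}, an irreducible holomorphic symplectic fourfold with integral classes satisfying $\int l^4=0$ and $\int l^2l'^2=2$ is of $K3^{[2]}$-type. So Proposition~\ref{prop.lattice} settles the case $m=2$.

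For $m\ge3$, by Theorem~\ref{thm.cohomology} and Proposition~\ref{prop.lattice} it suffices to give one example $M_0$ of $K3^{[m]}$-type in case (b). Take a K3 surface with Picard group $\Z H$ and $H^2=2m-2$. Let $M_0$ be the moduli space of semistable sheaves with Mukai vector $(m+1,H,0)$. It is of $K3^{[m]}$-type \cite{OG97,Yos}, and its points are slope stable because $H$ generates the Picard group. They are locally free, since otherwise the double dual would be stable with Mukai vector of square less than $-2$. On a K3 surface every stable bundle is projectively hyperholomorphic, and $\Ext^2(E,E)=\C$.
\end{proof}

We finish with the local analogue, in every dimension, of the theorem of Kaledin, Lehn and Sorger.

\begin{corollary}\label{cor.resolution}
Let $M$ be as in Theorem~\ref{thm.main}, let $E\in M$ and $n\ge2$. Let $C_n$ be the quotient by $GL_n$ of the cone \eqref{eq.cone} of $E^{\oplus n}$.
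\begin{enumerate}
\item If the Betti numbers of $M$ differ from those of $K3^{[m]}$, then $C_n\cong\Sym^n(\C^{2m})$.
\item The cone $C_n$ has a projective symplectic resolution if and only if we are in case \textup{(b)} with $m=n=2$. Then $C_n$ is O'Grady's ten-dimensional cone and $M$ is of $K3^{[2]}$-type.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), $C_n\cong\Sym^n(\C^{2m})$ by Vaccarino's theorem on the invariants of the commuting scheme \cite{Vac}, as observed in \cite{BC}. This proves (1). That variety is $\mathbb Q$-factorial, terminal and singular, so it has no projective crepant resolution.

In case (b), $C_n$ is the quiver variety of the quiver with one vertex and $m$ loops, for the dimension $n$. For $m,n\ge2$ it has a projective symplectic resolution exactly when $m=n=2$ \cite{KLS,BS}. The last assertion follows from Theorem~\ref{thm.main}.
\end{proof}

\end{document}
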